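\documentclass[12pt]{amsart}
\usepackage{amssymb,amsthm,amsmath}
\usepackage{enumitem}

\theoremstyle{plain}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{corollary}[theorem]{Corollary}
\newtheorem*{mr}{Main Result}
\newtheorem*{coroll}{Corollary}
\newtheorem*{observation}{Observation}
\newtheorem*{theor}{Theorem}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}
\newtheorem{example}[theorem]{Example}
\newtheorem{remark}[theorem]{Remark}
\numberwithin{equation}{section}

\newcommand{\R}{\mathbb{R}}
\newcommand{\Z}{\mathbb{Z}}
\newcommand{\tto}{\rightrightarrows}
\newcommand{\id}{\mathrm{id}}
\newcommand{\pr}{\mathrm{pr}}
\newcommand{\br}{\{\cdot,\cdot\}}

\title[Gray stability and rigidity for groupoids]{Gray stability and rigidity for compactly generated contact groupoids}
\author{Claude}
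\date{Autonomous unpublished manuscript}

\begin{document}

\keywords{Contact groupoids, Gray stability, rigidity, Jacobi bundles.}
\subjclass{53D35, 22A22, 53D17, 58H15}

\begin{abstract}
We extend multiplicative Gray stability from compact to compactly generated Lie groupoids, and we show that $C^1$-close multiplicative contact structures on such a groupoid are isomorphic. Compactness of the base is not enough, and neither is $C^0$-closeness. We obtain parallel results for Jacobi bundles that need not be integrable.
\end{abstract}

\maketitle

\section*{Introduction}

Contact groupoids are the global counterparts of Jacobi bundles, a class of brackets that contains both contact and Poisson structures (see, e.g., \cite{CS,Ki}). By Gray's theorem, every deformation of a contact structure on a compact manifold is trivial (see \cite{Gr}). Angulo, Salazar and Sepe proved the same for multiplicative contact structures on a \emph{compact} Lie groupoid with connected base (see \cite[Theorem 3.1]{ASS}). We know of no stronger result of this kind. Compactness of the space of arrows is a severe restriction: in the co-orientable case, it forces the bracket on the base to be Poisson (see \cite[Section 4.2]{ASS}).

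We ask only that the groupoid be {\bf compactly generated}, i.e., that every arrow be a product of elements of a fixed compact set and of their inverses. This holds for compact groupoids and for all source-connected groupoids over a compact base. We also pass from paths of contact structures to neighborhoods (see Corollary \ref{cor:gray} and Theorem \ref{thm:rigid}).

\begin{mr}
Let $G$ be a compactly generated Lie groupoid.
\begin{enumerate}[leftmargin=*]
\item For any smooth family $\{H_\tau\}$ of multiplicative contact structures on $G$ there is a smooth family $\{\Phi_\tau\}$ of automorphisms of $G$ with $\Phi_0=\id$ and $d\Phi_\tau(H_0)=H_\tau$.
\item If $H_0$ is a multiplicative contact structure on $G$, then any other one that is close enough to $H_0$ in the weak $C^1$ topology is the image of $H_0$ under an automorphism of $G$.
\end{enumerate}
\end{mr}

Part (2) is not in \cite{ASS} even for compact $G$. It does not follow formally from part (1), since the multiplicativity equation is not linear. When $G$ is source-connected, an explicit condition along the units suffices (see Theorem \ref{thm:explicit}). For comparison, the Moser theorems for symplectic groupoids in \cite{Ca,CaMS} involve a cohomological obstruction. Part (2) has the following consequence (see Corollary \ref{cor:countable}).

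\begin{coroll}
Up to automorphisms, a compactly generated Lie groupoid carries at most countably many multiplicative contact structures.
\end{coroll}

One would like to assume only that the base is compact, or only that $G$ is proper. Neither is possible (see Section \ref{sec:examples}).

\begin{observation}
Both parts of the Main Result fail for a groupoid over $S^1$, for a source-proper groupoid, and for a transitive proper groupoid. Part (2) fails in the $C^0$ topology for a source-connected groupoid over $S^3$.
\end{observation}

The results of \cite[Section 4.3]{ASS} on Jacobi and Poisson structures concern deformations that are induced by compact contact groupoids. We replace this hypothesis by a necessary and sufficient condition that does not involve integrability (see Theorems \ref{thm:jacobi} and \ref{thm:jacobi-pencil}).

\begin{theor}
A smooth family of Jacobi brackets on a line bundle $L$ over a compact manifold is trivial if and only if the induced family of Lie algebroid structures on $J^1L$ is trivial. Moreover, two brackets are isomorphic whenever their Lie algebroids are related by an isomorphism that covers the identity and has no negative real eigenvalue.
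\end{theor}

The proof in \cite{ASS} uses compactness to find contact forms that are multiplicative for a single representation, and then shows that Gray's vector field is multiplicative. Our strategy avoids this normalization. We use the classical description of Gray's vector field as the characteristic line field of a hyperplane distribution on $G\times I$, and we show that this line field is multiplicative on \emph{any} groupoid (Proposition \ref{prop:kernel}). The linear algebra is modeled on that of multiplicative 2-forms in \cite{BCWZ} (cf. also \cite{Jo}). To integrate the line field we use that the domain of a multiplicative flow is a subgroupoid, an argument found in \cite[Lemma 4.4]{CMS} and in \cite{LM}.

For part (2) we interpolate linearly between two contact forms. The intermediate forms need not be multiplicative. However, they assemble into a multiplicative form for a twisted groupoid structure on $G\times[0,1]$, and this makes the time-one map of Gray's flow an automorphism. For compact $G$ the automorphism in part (2) can be chosen to be isotopic to the identity through automorphisms. We do not know whether this is true for non-compact $G$.

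\subsection*{Outline}
Section \ref{sec:contact} recalls contact groupoids and proves Proposition \ref{prop:kernel}. In Section \ref{sec:deformations} we apply it to deformations and to pencils. The Main Result is proved in Section \ref{sec:main}. Section \ref{sec:objects}, on Jacobi bundles, is logically independent of the others. Section \ref{sec:examples} contains the counterexamples.

\subsection*{Conventions}
Manifolds, including spaces of arrows, are Hausdorff and second countable. We write $I$ for an open interval containing $0$, and a dot for the derivative in the parameter. The weak $C^k$ topology is that of uniform convergence of $k$-jets on compact sets.

\section{Contact groupoids}\label{sec:contact}

The material in Sections \ref{sec:hyper}, \ref{sec:mult} and \ref{sec:cg} is standard. Our references are \cite{Ge} for contact manifolds and \cite{CS,CSS} for multiplicative distributions.

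\subsection{Hyperplane distributions}\label{sec:hyper}
The {\bf curvature} of a hyperplane distribution $H\subset TN$ is the skew-symmetric bundle map $c:H\times H\to TN/H$ given by $c(X,Y)=[X,Y] \bmod H$. If $H=\ker\alpha$ locally, then $c$ is identified with $-d\alpha|_H$. We call $K:=\ker c\subset H$ the {\bf characteristic distribution}. We say that $H$ is {\bf contact at} $x$ if $K_x=0$. A 1-form with values in a line bundle is contact at $x$ if it is non-zero at $x$ and its kernel is contact there.

\begin{lemma}\label{lem:classical}
Let $H$ be a hyperplane distribution on $N$ and let $p:N\to\R$ be such that $dp|_H$ vanishes nowhere. Set $N_\tau:=p^{-1}(\tau)$ and $H_\tau:=H\cap TN_\tau$.
\begin{enumerate}[label=(\alph*),leftmargin=*]
\item $H_\tau$ is contact at $x\in N_\tau$ if and only if $K_x$ is a line and $dp(K_x)\neq0$.
\item If this holds everywhere, let $Z$ be the section of $K$ with $dp(Z)=1$. Its time-$\epsilon$ flow preserves $H$, and so sends $H_\tau$ to $H_{\tau+\epsilon}$ wherever it is defined.
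\item If, moreover, $N$ is open in $N'\times\R$, $p$ is the second projection and $H=\ker\alpha_\tau\oplus\R\partial_\tau$, then $Z=\partial_\tau+X_\tau$, where $X_\tau\in\Gamma(H_\tau)$ is determined by
\begin{equation}\label{eq:gray}
(\iota_{X_\tau}d\alpha_\tau+\dot\alpha_\tau)|_{H_\tau}=0 .
\end{equation}
\end{enumerate}
\end{lemma}

\begin{proof}
The curvature of $H_\tau$ is the restriction of $c$ to the hyperplane $H_\tau\subset H$. If it is non-degenerate, then $K\cap H_\tau=0$, and $K\neq0$ because $H$ has odd rank. Conversely, if $H=H_\tau\oplus K$, the restriction is non-degenerate. This proves (a). Part (b) follows from $[Z,\Gamma(H)]\subset\Gamma(H)$. Part (c) holds because the exterior derivative of $\alpha_\tau$, as a form on $N$, is $d\alpha_\tau+d\tau\wedge\dot\alpha_\tau$.
\end{proof}

We call $X_\tau$ the {\bf Gray vector field} of the family $\{H_\tau\}$.

\subsection{Multiplicative distributions}\label{sec:mult}
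Let $G\tto M$ be a Lie groupoid with source $s$, target $t$ and multiplication $m$, where $gh$ is defined if $s(g)=t(h)$. We identify $M$ with the units, and we write $X\bullet Y:=dm(X,Y)$ for the product in $TG\tto TM$. A distribution $H\subset TG$ is {\bf multiplicative} if it is a Lie subgroupoid of $TG$ with base $TM$. In this case $TM\subset H$, and $ds$ and $dt$ map $H_g$ onto $T_{s(g)}M$ and $T_{t(g)}M$ respectively. A {\bf contact groupoid} is a Lie groupoid with a multiplicative contact structure. Its units form a Legendrian submanifold (see \cite[Proposition 5.1]{CS}), so
\begin{equation}\label{eq:dim}
\dim G=2\dim M+1 .
\end{equation}

If $G$ acts linearly on a line bundle $L\to M$, a form $\alpha\in\Omega^1(G;t^*L)$ is {\bf multiplicative} if
\begin{equation}\label{eq:mult}
\alpha(X\bullet Y)=\alpha(X)+g\cdot\alpha(Y)
\end{equation}
for all composable $X\in T_gG$ and $Y\in T_hG$. Such a form vanishes on $TM$.

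\begin{proposition}[Lemmas 3.6 and 3.7 in \cite{CSS}]\label{prop:form}
Let $H$ be a multiplicative hyperplane distribution. Then $L:=(TG/H)|_M$ is a representation of $G$, right translations on $\ker ds$ identify $TG/H$ with $t^*L$, and the projection $TG\to t^*L$ is a multiplicative form. Conversely, the kernel of a nowhere vanishing multiplicative form is a multiplicative distribution.
\end{proposition}

In local trivializations of $L$ near $t(g)$ and $s(g)$, equation \eqref{eq:mult} reads $m^*\alpha=\pr_1^*\alpha+f\,\pr_2^*\alpha$ for some function $f$. Differentiating and restricting to $H$, we obtain
\begin{equation}\label{eq:curv}
c(X\bullet Y,X'\bullet Y')=c(X,X')+g\cdot c(Y,Y')
\end{equation}
for all $X,X'\in H_g$ and $Y,Y'\in H_h$ for which the products are defined.

\subsection{The characteristic line field}
The next result underlies both parts of the Main Result. Its hypothesis concerns only the units.

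\begin{proposition}\label{prop:kernel}
Let $H$ be a multiplicative hyperplane distribution on $G\tto M$, where $\dim G=2\dim M$. Suppose that $K_x$ is a line for every unit $x$. Then
\begin{enumerate}[label=(\alph*),leftmargin=*]
\item $K$ is a line subbundle of $TG$ and $K|_M\subset TM$,
\item $ds$ and $dt$ map $K_g$ isomorphically onto $K_{s(g)}$ and $K_{t(g)}$, and
\item $K$ is closed under multiplication and inversion in $TG$.
\end{enumerate}
\end{proposition}

\begin{proof}
Set $k:=\dim M$, $H^s:=H\cap\ker ds$ and $H^t:=H\cap\ker dt$, and write $\perp$ for orthogonals in $H$ with respect to $c$. Let $x$ be a unit. Since $M$ is tangent to $H$, the $k$-dimensional space $T_xM$ is isotropic. The quotient $H_x/K_x$ is symplectic of dimension $2k-2$. Hence $K_x\subset T_xM$ and $T_xM/K_x$ is Lagrangian, i.e.,
\begin{equation}\label{eq:lagr}
(T_xM)^\perp=T_xM .
\end{equation}
Note also that $H_x=T_xM\oplus H^s_x=T_xM\oplus H^t_x$.

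Any $X\in H_g$ equals $dt(X)\bullet X$ and $X\bullet ds(X)$. By equation \eqref{eq:curv}, for $a\in H^s_{t(g)}$ and $b\in H^t_{s(g)}$,
\begin{equation}\label{eq:translate}
c(a\bullet 0_g,X)=c(a,dt(X)),\qquad c(0_g\bullet b,X)=g\cdot c(b,ds(X)).
\end{equation}
Let $X\in K_g$. Then $dt(X)$ is orthogonal to $H^s_{t(g)}$ by \eqref{eq:translate} and to $T_{t(g)}M$ by \eqref{eq:lagr}, so $dt(X)\in K_{t(g)}$. Likewise, $ds(X)\in K_{s(g)}$. If $ds(X)=0$, then $X=a\bullet 0_g$ for some $a\in H^s_{t(g)}$. Since $dt(H_g)=T_{t(g)}M$, equation \eqref{eq:translate} shows that $a$ is orthogonal to $T_{t(g)}M$. By \eqref{eq:lagr}, $a\in T_{t(g)}M\cap\ker ds=0$. Thus $ds$ is injective on $K_g$, and so is $dt$ by the symmetric argument. As $H$ has odd rank, $K_g\neq0$. This proves (a) and (b).

Let $X\in K_g$ and $Y\in K_h$ be composable and let $W\in H_{gh}$. Choose $Y'\in H_h$ with $ds(Y')=ds(W)$ and set $X':=W\bullet (Y')^{-1}\in H_g$. Then $W=X'\bullet Y'$, and $c(X\bullet Y,W)=0$ by \eqref{eq:curv}. Hence $X\bullet Y\in K_{gh}$. Finally, by (b), any $X\in K_g$ is composable with some $Y\in K_{g^{-1}}$. The product lies in $K_{t(g)}\subset TM$, so it is a unit of $TG$ and $Y=X^{-1}$.
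\end{proof}

\subsection{Compactly generated groupoids}\label{sec:cg}

\begin{definition}
A Lie groupoid $G$ is {\bf compactly generated} if it has a compact subset $C$ that lies in no subgroupoid other than $G$.
\end{definition}

In this case $M=s(C)\cup t(C)$ is compact.

\begin{remark}\label{rmk:open}
An open subgroupoid that contains all units meets each source fiber in a set that is open and, by considering cosets, closed. If $G$ is source-connected, such a subgroupoid is therefore $G$, and so any neighborhood of $M$ generates $G$. Hence a source-connected groupoid over a compact base is compactly generated.
\end{remark}

\begin{example}
The following contact groupoids are compactly generated, but in general not compact: $J^1L\to M$ for $M$ compact; the projectivized cotangent bundle of a connected Lie group (see \cite[Section 5]{ASS} for both); and, more generally, any source-connected contact groupoid that integrates a Jacobi bundle over a compact manifold.
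\end{example}

\section{Deformations and pencils of contact groupoids}\label{sec:deformations}

We now apply Proposition \ref{prop:kernel} to two groupoids whose dimension exceeds that of a contact groupoid by one. The key results are Propositions \ref{prop:Z} and \ref{prop:pencil}.

\subsection{Deformations}

\begin{definition}\label{def:deformation}
A {\bf deformation of contact groupoids} is a Lie groupoid $\tilde G\tto\tilde M$ together with
\begin{itemize}[leftmargin=*]
\item a surjective submersion $p:\tilde M\to I$ with $p\circ s=p\circ t$ (we denote this composite by $p$ as well, and its fibers by $G_\tau\tto M_\tau$), and
\item a multiplicative distribution $\tilde H$ on $\tilde G$ such that $H_\tau:=\tilde H\cap TG_\tau$ is a contact structure on $G_\tau$ for all $\tau$.
\end{itemize}
It is {\bf trivial} if there is a Lie groupoid isomorphism $G_0\times I\to\tilde G$ over $I$ that is the identity on $G_0$ and sends $H_0\oplus TI$ to $\tilde H$.
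\end{definition}

\begin{remark}\label{rmk:families}
A smooth family $\{H_\tau\}$ of multiplicative contact structures on a fixed groupoid $G$ gives a deformation with $\tilde G=G\times I$ and $\tilde H=H_\tau\oplus\R\partial_\tau$. Definition \ref{def:deformation} also includes the deformations of \cite[Section 2.2]{ASS}, in which the groupoid structure may vary. In that case, multiplicativity of $\tilde H$ asks for more than multiplicativity of each $H_\tau$.
\end{remark}

\begin{proposition}\label{prop:Z}
For any deformation $(\tilde G,\tilde H)$, the characteristic distribution of $\tilde H$ is spanned by a vector field $Z$ with $dp(Z)=1$, and $Z:\tilde G\to T\tilde G$ is a groupoid homomorphism. For each $\epsilon$, the domain $D^\epsilon$ of the time-$\epsilon$ flow of $Z$ is an open subgroupoid, on which this flow is a homomorphism.
\end{proposition}

\begin{proof}
Since $dt$ maps $\tilde H$ fiberwise onto $T\tilde M$, the form $dp|_{\tilde H}$ vanishes nowhere. Hence $\tilde H$ is a hyperplane distribution and each $(G_\tau,H_\tau)$ is a contact groupoid. By equation \eqref{eq:dim}, $\dim\tilde G=2\dim\tilde M$. Lemma \ref{lem:classical} provides $Z$ and shows that Proposition \ref{prop:kernel} applies. Thus $Z$ is tangent to $\tilde M$, and $ds(Z_g)$, $dt(Z_g)$ and $Z_g\bullet Z_h$ are characteristic vectors on which $dp$ equals $1$. They are therefore $Z_{s(g)}$, $Z_{t(g)}$ and $Z_{gh}$.

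It follows that the source, the target and the inverse of an integral curve are integral curves. By uniqueness, two integral curves that start at composable arrows remain composable, and their product is an integral curve. This proves the last assertion.
\end{proof}

\subsection{Pencils}
Let $\alpha_0,\alpha_1\in\Omega^1(G;t^*L)$ be contact forms that are multiplicative for two actions $\cdot_0$ and $\cdot_1$ of $G$ on the same line bundle $L$. There is a homomorphism $F:G\to\R^*$ such that $g\cdot_1v=F(g)\,g\cdot_0v$. Set
$$\alpha_u:=(1-u)\alpha_0+u\alpha_1 .$$
If $F\not\equiv1$, there is no reason for $\ker\alpha_u$ to be multiplicative when $0<u<1$.

\begin{proposition}\label{prop:pencil}
Suppose that $M$ is compact, that $F>0$, and that $\alpha_u$ is contact at every point of $M$ for all $u\in[0,1]$. Then $\alpha_u$ is contact on $G$ for all $u\in[0,1]$. Let $\Phi:D\to D'$ be the flow of its Gray vector field from $u=0$ to $u=1$, with maximal domain $D$ and image $D'$. Then $D$ and $D'$ are open subgroupoids that contain $M$, and $\Phi$ is a groupoid isomorphism that sends $\ker\alpha_0$ to $\ker\alpha_1$.
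\end{proposition}

\begin{proof}
Choose an open interval $J\supset[0,1]$ such that $\alpha_u$ is contact along $M$ for all $u\in J$. The groupoid $G$ acts on the right on the rays in $\R^2$ by $(a,b)\cdot g=(a,F(g)b)$. We label the ray through $(1-u,u)$ by $u$, and we let $\tilde G\tto M\times J$ be the restriction of the action groupoid to the rays labeled by $J$. Explicitly, set
$$\lambda(g,u):=1-u+uF(g),\qquad u^g:=uF(g)/\lambda(g,u).$$
Then $\tilde G=\{(g,u)\in G\times J\mid\lambda(g,u)>0,\ u^g\in J\}$, with
$$t(g,u)=(t(g),u),\quad s(g,u)=(s(g),u^g),\quad (g,u)(h,u^g)=(gh,u).$$
The set $\tilde G$ is open in $G\times J$ and contains $G\times[0,1]$. The map $\lambda:\tilde G\to\R^+$ is a homomorphism, so $\tilde G$ acts on the pullback of $L$ by $(g,u)\cdot v:=\lambda(g,u)\,g\cdot_0v$.

Let $\tilde\alpha$ be the 1-form on $\tilde G$ that equals $\alpha_u$ on $TG$ and vanishes on $\partial_u$. For composable $X\in T_gG$ and $Y\in T_hG$,
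\begin{align*}
\alpha_u(X\bullet Y)&=\alpha_u(X)+g\cdot_0\big((1-u)\alpha_0(Y)+uF(g)\alpha_1(Y)\big)\\
&=\alpha_u(X)+\lambda(g,u)\,g\cdot_0\alpha_{u^g}(Y).
\end{align*}
Hence $\tilde\alpha$ is multiplicative. It vanishes nowhere: at a unit, $\alpha_u$ is non-zero and vanishes on $TM$, so $\alpha_u(a)\neq0$ for some $a\in\ker ds$, and $\alpha_u(a\bullet0_g)=\alpha_u(a)$. Thus $\tilde H:=\ker\tilde\alpha$ is a multiplicative hyperplane distribution.

Let $K$ be its characteristic distribution. By Lemma \ref{lem:classical}(a), at each unit $K$ is a line and $du(K)\neq0$. By equation \eqref{eq:dim}, Proposition \ref{prop:kernel} applies. Since $u=u\circ t$, part (b) of that proposition shows that $du(K)\neq0$ everywhere. By Lemma \ref{lem:classical}, $\alpha_u$ is contact on $G$ for $u\in[0,1]$, the line field $K$ is spanned by $Z=\partial_u+X_u$, and $\Phi$ sends $\ker\alpha_0$ to $\ker\alpha_1$. As $Z$ is tangent to $M\times J$ and $M$ is compact, $M\subset D$ and $\Phi(M)=M$.

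The function $u$ is not invariant under $\tilde G$, so $Z$ need not be multiplicative. We therefore work with curves up to reparametrization. Call an immersion $\gamma:[0,1]\to\tilde G$ a \emph{crossing} if it is tangent to $K$, starts in $G\times\{0\}$ and ends in $G\times\{1\}$. Then $u\circ\gamma$ is a diffeomorphism of $[0,1]$, so $\gamma$ is a reparametrized integral curve of $Z$. Hence two crossings with the same initial point differ by a reparametrization. Moreover, a crossing starts at $(g,0)$ exactly when $g\in D$, and it then ends at $(\Phi(g),1)$.

Since $0^g=0$ and $1^g=1$, both $G\times\{0\}$ and $G\times\{1\}$ are subgroupoids of $\tilde G$ that are canonically isomorphic to $G$. By Proposition \ref{prop:kernel}, the source, the target and the inverse of a crossing are crossings. Let $\gamma$ and $\gamma'$ be crossings that start at $(g,0)$ and $(h,0)$, where $s(g)=t(h)$. The crossings $s\circ\gamma$ and $t\circ\gamma'$ start at the same point, so they coincide after reparametrizing $\gamma'$. The pointwise product $\gamma\gamma'$ is tangent to $K$, and it is an immersion because its target is one. It is thus a crossing from $(gh,0)$ to $(\Phi(g)\Phi(h),1)$. Hence $D$ is a subgroupoid and $\Phi$ is a homomorphism. As $\Phi$ is an open embedding, $D'$ is an open subgroupoid as well.
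\end{proof}

\section{Multiplicative Gray stability and rigidity}\label{sec:main}

In this section we prove the Main Result. Part (1) is contained in Corollary \ref{cor:gray} and part (2) in Theorem \ref{thm:rigid}. We say that the vector field $Z$ of Proposition \ref{prop:Z} is {\bf complete over $\boldsymbol I$} if $p$ maps each of its maximal integral curves onto $I$.

\begin{theorem}\label{thm:gray}
A deformation $(\tilde G,\tilde H)$ of contact groupoids is trivial in each of the following cases:
\begin{enumerate}[label=(\alph*),leftmargin=*]
\item for every compact interval $J\subset I$, the groupoid $p^{-1}(J)\subset\tilde G$ is generated by a compact set;
\item $\tilde G$ is source-connected or proper, and $Z|_{\tilde M}$ is complete over $I$.
\end{enumerate}
\end{theorem}

\begin{corollary}\label{cor:gray}
Let $\{H_\tau\}_{\tau\in I}$ be a smooth family of multiplicative contact structures on $G\tto M$. Suppose that either
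\begin{enumerate}[label=(\alph*),leftmargin=*]
\item $G$ is compactly generated, or
\item $G$ is source-connected or proper, and the hyperplane $(H_\tau)_x$ is independent of $\tau$ for all units $x$ outside a compact subset of $M$.
\end{enumerate}
Then the flow $\Phi_\tau$ of the Gray vector field is defined on $G$ for all $\tau\in I$, it consists of automorphisms, and $d\Phi_\tau(H_0)=H_\tau$.
\end{corollary}

\begin{proof}[Proof of Theorem \ref{thm:gray}]
It suffices to show that $Z$ is complete over $I$. Indeed, the map that sends $(g,\tau)\in G_0\times I$ to the time-$\tau$ flow of $g$ is then a diffeomorphism onto $\tilde G$. It is a homomorphism by Proposition \ref{prop:Z}, and it sends $H_0\oplus TI$ to $\tilde H$ by Lemma \ref{lem:classical}(b).

Let $\gamma:(\tau_-,\tau_+)\to\tilde G$ be a maximal integral curve, parametrized so that $p(\gamma(\tau))=\tau$. We suppose that $\tau_+\in I$ and derive a contradiction; the argument for $\tau_-$ is the same.

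In case (a), choose a compact interval $J\subset I$ with $\tau_+$ in its interior, and a compact set $C$ that generates $p^{-1}(J)$. There is $\epsilon>0$ such that $C\subset D^\epsilon$. Since $D^\epsilon$ is a subgroupoid, $p^{-1}(J)\subset D^\epsilon$. Applying this to $\gamma(\tau)$ for $\tau$ close to $\tau_+$, we extend $\gamma$ beyond $\tau_+$.

In case (b), fix $\tau_0\in(\tau_-,\tau_+)$. If $\tilde G$ is source-connected, then $D^{\tau_+-\tau_0}\cap G_{\tau_0}$ is an open subgroupoid of $G_{\tau_0}$ that contains all units. By Remark \ref{rmk:open} it contains $\gamma(\tau_0)$, so $\gamma$ extends to $\tau_+$. If $\tilde G$ is proper, we use that $s\circ\gamma$ and $t\circ\gamma$ extend to $\tau_+$. Then $\gamma([\tau_0,\tau_+))$ is relatively compact, and again $\gamma$ extends.
\end{proof}

\begin{proof}[Proof of Corollary \ref{cor:gray}]
Apply the above proof to the deformation of Remark \ref{rmk:families}, for which $Z=\partial_\tau+X_\tau$. If $C$ generates $G$, then $C\times J$ generates $G\times J$, which settles (a). In case (b), equation \eqref{eq:gray} shows that the vector fields $X_\tau|_M$ vanish outside a fixed compact set. Hence $Z|_{M\times I}$ is complete over $I$.
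\end{proof}

\begin{remark}
\mbox{}
\begin{itemize}[leftmargin=*]
\item Integral curves of $X_\tau$ stay in one connected component of $G$. So, in Corollary \ref{cor:gray}(a), it is enough that each component lie in a subgroupoid generated by a compact set. This covers the action groupoid of any Lie group acting on a compact manifold.
\item Theorem \ref{thm:gray}(a) contains \cite[Corollary 3.2]{ASS}. Unlike the proof given there, ours does not use the stability of compact Lie groupoids established in \cite{CMS,dHF}.
\end{itemize}
\end{remark}

We turn to contact structures that are not assumed to be joined by a path.

\begin{theorem}\label{thm:explicit}
Let $G$ be source-connected with compact base $M$. Let $\alpha_0,\alpha_1\in\Omega^1(G;t^*L)$ be contact forms that are multiplicative for two possibly different actions on $L$. If $(1-u)\alpha_0+u\alpha_1$ is contact at every point of $M$ for all $u\in[0,1]$, then some automorphism of $G$ sends $\ker\alpha_0$ to $\ker\alpha_1$.
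\end{theorem}

\begin{proof}
The ratio $F$ of the two actions equals $1$ on $M$, so it is positive by source-connectedness. Proposition \ref{prop:pencil} applies, and $D=D'=G$ by Remark \ref{rmk:open}.
\end{proof}

\begin{theorem}\label{thm:rigid}
Let $(G,H_0)$ be a compactly generated contact groupoid. There is a neighborhood $\mathcal U$ of $H_0$ in the weak $C^1$ topology such that every multiplicative $H_1\in\mathcal U$ equals $d\Phi(H_0)$ for some automorphism $\Phi$ of $G$. If $G$ is compact, then $\mathcal U$ and $\Phi$ can be chosen so that $\Phi$ is joined to the identity by a smooth path of automorphisms.
\end{theorem}

\begin{proof}
Fix a compact generating set $C\supset M$ and a compact neighborhood $C'$ of $C$. Below, limits are taken as the multiplicative distribution $H_1$ tends to $H_0$ in the $C^1$ sense on $C'$.

Choose a line subbundle $L\subset(\ker ds)|_M$ that is complementary to $H_0$. Its right translates form a line subbundle of $TG$ that we identify with $t^*L$. If $H_1$ is close to $H_0$, it is complementary to $L$ along $M$. By Proposition \ref{prop:form}, $H_i$ is then complementary to $t^*L$ everywhere, and the projection $\alpha_i:TG\to t^*L$ along $H_i$ is multiplicative for an action $\cdot_i$ on $L$. Moreover, $\alpha_1\to\alpha_0$ in $C^1$ on $C'$.

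Let $b$ be a local section of $(\ker dt)|_M$ on which $\alpha_0$ does not vanish. By equation \eqref{eq:mult}, the ratio $F$ of the two actions satisfies
$$\alpha_1(0_g\bullet b_{s(g)})=F(g)\,g\cdot_0\alpha_1(b_{s(g)}).$$
Hence $F\to1$ in $C^1$ on $C'$. In particular, for $H_1$ close to $H_0$, the homomorphism $F$ is positive on $C$, and thus on $G$. Also, $\alpha_u$ is contact on $C'$ for all $u\in[0,1]$. So Proposition \ref{prop:pencil} applies.

Since $\dot\alpha_u=\alpha_1-\alpha_0$, equation \eqref{eq:gray} shows that $X_u\to0$ uniformly on $C'\times[0,1]$. For $H_1$ close to $H_0$, an integral curve that lies in $C$ at time $0$ or at time $1$ therefore stays in $C'$, and so is defined on $[0,1]$. This means that $C\subset D\cap D'$. As $D$ and $D'$ are subgroupoids, both equal $G$. This proves the first assertion.

Suppose that $G$ is compact and take $C=C'=G$. We normalize $\alpha_1$ by averaging, as in \cite[Section 1.3]{ASS}. Fix a smooth right-invariant family of probability densities $\nu_x$ on the source fibers (see the proof of \cite[Proposition 1]{Cr}), and set
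$$\kappa(x):=\int_{s^{-1}(x)}\log F\,d\nu_x .$$
Then $\log F=s^*\kappa-t^*\kappa$, and $\kappa\to0$ in $C^1$. Hence $\alpha_1':=e^{t^*\kappa}\alpha_1$ is multiplicative for $\cdot_0$, and $\alpha_1'\to\alpha_0$ in $C^1$. For $H_1$ close to $H_0$, the forms $(1-u)\alpha_0+u\alpha_1'$ are thus multiplicative and contact for all $u$ in a neighborhood of $[0,1]$. Corollary \ref{cor:gray} concludes the proof.
\end{proof}

\begin{corollary}\label{cor:countable}
On a compactly generated Lie groupoid, the multiplicative contact structures fall into at most countably many isomorphism classes.
\end{corollary}

\begin{proof}
The weak $C^1$ topology is second countable. By Theorem \ref{thm:rigid}, the classes are disjoint open subsets of the space of multiplicative contact structures.
\end{proof}

\section{Stability and rigidity at the level of objects}\label{sec:objects}

In this section we prove infinitesimal versions of Corollary \ref{cor:gray} and Theorem \ref{thm:explicit}. No integrability is assumed. The references for Jacobi bundles are \cite{CS,Ki}.

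\subsection{Jacobi bundles and their Lie algebroids}
A {\bf Jacobi bracket} on a line bundle $L\to M$ is a Lie bracket $\br$ on $\Gamma(L)$ that is a first order differential operator in each entry. Two brackets are {\bf isomorphic} if they are related by a vector bundle automorphism of $L$, which may cover any diffeomorphism of $M$. A Jacobi bracket makes $J^1L$ into a Lie algebroid, whose bracket and anchor $\rho$ are determined by
$$[j^1v,j^1w]=j^1\{v,w\},\qquad \{v,fw\}=f\{v,w\}+\rho(j^1v)(f)\,w .$$
If $\ell:J^1L\to L$ is the projection, then
\begin{equation}\label{eq:ell}
\ell[j^1v,a]=\{v,\ell a\}\qquad\text{for all } a\in\Gamma(J^1L),
\end{equation}
as one checks on $a=f\,j^1w$.

Let $\hat v$ be the fiberwise linear function on $L^*$ defined by $v\in\Gamma(L)$. Since $L$ has rank one, any first order operator $P$ on $\Gamma(L)$ corresponds to a linear vector field on $L^*$, namely the one that sends $\hat v$ to $\widehat{Pv}$. Let $Y_v$ be the vector field that corresponds to $\{v,\cdot\}$. For $a=\sum f_k\,j^1v_k$, set
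$$\mu(a):=\sum f_k\,d\hat v_k\in\Omega^1(L^*),\qquad Y(a):=\sum f_k\,Y_{v_k}.$$
Both expressions depend only on $a$, and $Y(a)$ covers $\rho(a)$. The map $\mu$ does not depend on the bracket, and at each $\xi\in L^*_x\smallsetminus\{0\}$ it is an isomorphism $J^1_xL\to T_\xi^*L^*$. We have
\begin{align}
\mu(b)(Y(a))&=-\mu(a)(Y(b)),\label{eq:im1}\\
\mu([a,b])&=d\big(\mu(b)(Y(a))\big)+\iota_{Y(a)}d\mu(b)-\iota_{Y(b)}d\mu(a).\label{eq:im2}
\end{align}
Indeed, both identities are clear for $a=j^1v$ and $b=j^1w$. The first is tensorial. The two sides of the second are skew-symmetric and satisfy the same Leibniz rule in $b$.

\subsection{Deformations of Jacobi bundles}
A smooth family $\{\br_\tau\}_{\tau\in I}$ of Jacobi brackets on $L$ gives a smooth family $A_\tau$ of Lie algebroid structures on $J^1L$. Either family is {\bf trivial} if its members are identified with the one at $\tau=0$ by a smooth family of isomorphisms that starts at the identity (cf. \cite{CM}).

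\begin{theorem}\label{thm:jacobi}
If $M$ is compact, the family $\{\br_\tau\}$ is trivial if and only if the family $\{A_\tau\}$ is trivial.
\end{theorem}

\begin{proof}
Isomorphisms of Jacobi brackets prolong to isomorphisms of Lie algebroids, which gives one implication. Conversely, let $\Psi_\tau:A_\tau\to A_0$ trivialize the algebroids. Using parallel transport, lift the isotopy of $M$ covered by $\Psi_\tau$ to automorphisms of $L$, and push the brackets forward along these. We may thus assume that $\Psi_\tau$ covers the identity.

Set $j_\tau:=\Psi_\tau\circ j^1$ and $\ell_\tau:=\ell\circ\Psi_\tau^{-1}$. With brackets taken in $A_0$, we have $\ell_\tau j_\tau=\id$, $j_\tau\{v,w\}_\tau=[j_\tau v,j_\tau w]$ and, by \eqref{eq:ell}, $\ell_\tau[j_\tau v,a]=\{v,\ell_\tau a\}_\tau$. We differentiate the second identity in $\tau$ and apply $\ell_\tau$. Setting $P_\tau:=\ell_\tau\circ\frac{d}{d\tau}j_\tau$, we obtain
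\begin{equation}\label{eq:P}
\tfrac{d}{d\tau}\{v,w\}_\tau=\{P_\tau v,w\}_\tau+\{v,P_\tau w\}_\tau-P_\tau\{v,w\}_\tau .
\end{equation}
The operators $P_\tau$ have order one, so they define a time-dependent linear vector field on $L^*$. Its flow exists for all $\tau\in I$ because $M$ is compact. Pulling back linear functions along it gives operators $U_\tau$ on $\Gamma(L)$, induced by automorphisms of $L$, with $U_0=\id$ and $\dot U_\tau=U_\tau P_\tau$. By \eqref{eq:P}, $U_\tau\{U_\tau^{-1}v,U_\tau^{-1}w\}_\tau$ does not depend on $\tau$, as required.
\end{proof}

A Poisson bivector is a Jacobi bracket on the trivial line bundle. An isomorphism between two such brackets is a pair $(\phi,a)$, where $a$ is a nowhere vanishing Casimir of $\pi_1$ and $\phi_*(a\pi_1)=\pi_2$ (see \cite[Section 4.1]{ASS}). Hence Theorem \ref{thm:jacobi} specializes as follows.

\begin{corollary}
Let $\{\pi_\tau\}$ be a smooth family of Poisson bivectors on a compact manifold $M$. The associated Lie algebroids $J^1(M\times\R)$ form a trivial family if and only if there are an isotopy $\{\phi_\tau\}$ and a smooth family $\{a_\tau\}$ of positive Casimirs of $\pi_0$, with $a_0\equiv1$, such that $(\phi_\tau)_*\pi_\tau=a_\tau\pi_0$.
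\end{corollary}

\subsection{Pencils of Jacobi bundles}

\begin{theorem}\label{thm:jacobi-pencil}
Let $\br_0$ and $\br_1$ be Jacobi brackets on a line bundle $L$ over a compact manifold, with Lie algebroids $A_0$ and $A_1$. Suppose that there is a Lie algebroid isomorphism $N:A_0\to A_1$ that covers the identity and, as an endomorphism of $J^1L$, has no negative real eigenvalue. Then the brackets are isomorphic.
\end{theorem}

\begin{proof}
Let $Y^0$ and $Y^1$ be the maps $Y$ of the two brackets, and let $\pr_0,\pr_1:L^*\oplus L^*\to L^*$ be the projections. For $a\in\Gamma(A_0)$, define a 1-form and a vector field on $L^*\oplus L^*$ by
$$\tilde\mu(a):=\pr_0^*\mu(a)+\pr_1^*\mu(Na),\qquad \tilde Y(a):=(Y^0(a),Y^1(Na)).$$
The latter is well defined because $N$ intertwines the anchors. Since $N$ preserves brackets, $\tilde\mu$ and $\tilde Y$ satisfy \eqref{eq:im1} and \eqref{eq:im2}.

Choose an open interval $J\supset[0,1]$ on which $(1-u)\id+uN$ is invertible. The map $(\xi,u)\mapsto((1-u)\xi,u\xi)$ identifies $Q:=(L^*\smallsetminus0)\times J$ with an open subset of $L^*\oplus L^*$. On the slice at $u$, the form $\tilde\mu(a)$ pulls back to $\mu((1-u)a+uNa)$. Hence, if $\{a_k\}$ is a local frame of $A_0$, the forms $\mu_k:=\tilde\mu(a_k)$ and $du$ form a coframe on $Q$. Let $Z$ be the vector field on $Q$ with $du(Z)=1$ and $\tilde\mu(a)(Z)=0$ for all $a$. It is invariant under scalar multiplication, and $M$ is compact. Its flow therefore identifies all slices by $\R^*$-equivariant diffeomorphisms, i.e., by automorphisms of $L^*$.

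For $v,w\in\Gamma(L)$, let $f$ and $h$ be the functions on $Q$ that are constant along $Z$ and equal $\hat v$ and $\hat w$ at $u=0$. At $u=1$ they equal $\widehat{Uv}$ and $\widehat{Uw}$, where $U$ is induced by an automorphism of $L$. Write $df=\sum f_k\mu_k$ and $dh=\sum h_l\mu_l$, and set
$$Y_k:=\tilde Y(a_k),\qquad c_{kl}:=\mu_l(Y_k)=-c_{lk},\qquad \beta:=\sum_{k,l} f_kh_lc_{kl}.$$
The function $\beta$ does not depend on the frame. Each $c_{kl}$ is the sum of a linear function on the first copy of $L^*$ and of one on the second. The second summand vanishes at $u=0$, where the $f_k$ and $h_l$ are the components of $j^1v$ and $j^1w$. The first vanishes at $u=1$, where they are the components of $N^{-1}j^1(Uv)$ and $N^{-1}j^1(Uw)$. Hence $\beta$ is the linear function of $\{v,w\}_0$ at $u=0$, and that of $\{Uv,Uw\}_1$ at $u=1$.

It remains to prove that $Z(\beta)=0$, since then $U\{v,w\}_0=\{Uv,Uw\}_1$. Evaluating \eqref{eq:im2} on $Z$ gives
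\begin{equation}\label{eq:Zc}
Z(c_{kl})+d\mu_l(Y_k,Z)-d\mu_k(Y_l,Z)=0 .
\end{equation}
Evaluating $d(df)=0$ on $(Y_l,Z)$ and $d(dh)=0$ on $(Y_k,Z)$ gives
\begin{align*}
\textstyle\sum_kf_k\,d\mu_k(Y_l,Z)&=-\textstyle\sum_kZ(f_k)\,c_{kl},\\
\textstyle\sum_lh_l\,d\mu_l(Y_k,Z)&=\textstyle\sum_lZ(h_l)\,c_{kl}.
\end{align*}
Multiplying \eqref{eq:Zc} by $f_kh_l$ and summing over $k$ and $l$, we obtain $Z(\beta)=0$.
\end{proof}

\begin{remark}
The condition on the eigenvalues cannot be omitted. For any contact manifold, $J^1L$ is isomorphic over the identity to the Atiyah algebroid of $L$. Yet $S^3$ carries non-isomorphic contact structures (see \cite{Ge}).
\end{remark}

\section{Three families of examples}\label{sec:examples}

In this section we prove the Observation of the Introduction. Two of the three families are trivial bundles of abelian groups, for which we use the following criterion.

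\begin{lemma}\label{lem:abelian}
Let $\dim M=n$ and let $\Gamma$ be a product of $n+1$ copies of $\R$ or $\R/\Z$, with coordinates $b_0,\dots,b_n$. Let $v_i\in C^\infty(M)$ and $\eta_i\in\Omega^1(M)$, where $\eta_i=0$ if $b_i$ is circle-valued. If the pairs $(v_i,dv_i-\eta_i)$ form a frame of $\R\oplus T^*M$, then $\alpha=\sum(v_i\,db_i+b_i\eta_i)$ is a multiplicative contact form on the bundle of groups $M\times\Gamma$.
\end{lemma}

\begin{proof}
The form is additive in $b$. On the cover $M\times\R^{n+1}$, it is the pullback of the standard contact form $dz-\lambda_{\mathrm{can}}$ of $\R\oplus T^*M$ along the diffeomorphism $(x,b)\mapsto\sum b_i\,(v_i,dv_i-\eta_i)_x$.
\end{proof}

\subsection{Bundles of tori}
Let $S^1=\R/2\pi\Z$, $T^2=\R^2/\Z^2$ and $U=(0,1)\subset S^1$. By Lemma \ref{lem:abelian},
$$H_\tau:=\ker\big(\cos(x+\tau)\,db_0+\sin(x+\tau)\,db_1\big)$$
is a multiplicative contact structure on $S^1\times T^2$. It induces one on each of the bundles of groups
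$$G_1:=U\times T^2,\qquad G_2:=(S^1\times T^2\times\{0\})\cup(U\times T^2\times\{1\}),$$
where $G_2$ is an open subgroupoid of $S^1\times T^2\times\Z_2$. The groupoid $G_1$ has compact connected source fibers and is source-proper, while $G_2$ has compact base.

\begin{proposition}
On $G_1$ and on $G_2$, each isomorphism class contains $H_\tau$ for at most countably many $\tau$. Hence both parts of the Main Result fail for these groupoids.
\end{proposition}

\begin{proof}
At a unit $x$, the hyperplane $H_\tau$ meets the Lie algebra $\R^2$ of $T^2$ in a line. As $x$ ranges over $U$, these lines sweep out an arc $\Lambda_\tau\subset\R P^1$, which determines $\tau$ modulo $\pi$. An automorphism of $G_1$ has the form $(x,b)\mapsto(\phi(x),Bb)$ with $B\in GL_2(\Z)$ constant. If it sends $H_\tau$ to $H_{\tau'}$, then $\Lambda_{\tau'}=B\Lambda_\tau$. Since $GL_2(\Z)$ is countable, the claim holds for $G_1$.

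An automorphism of $G_2$ preserves $U$, which is the set of points with disconnected isotropy. It also preserves the identity components of the isotropy groups. Hence it restricts to an automorphism of $G_1$.
\end{proof}

\begin{remark}
\mbox{}
\begin{itemize}[leftmargin=*]
\item Hausdorffness is needed as well. The quotient of $S^1\times\R^2$ by $(S^1\times\{0\})\cup(U\times\Z^2)$ is a non-Hausdorff source-connected groupoid over $S^1$. It carries the family $\{H_\tau\}$, and its automorphisms restrict to automorphisms of $G_1$.
\item In Corollary \ref{cor:countable} the number of classes can be infinite, even for compact groupoids. The forms $\cos(kx)\,db_0+\sin(kx)\,db_1$ on $S^1\times T^2$, for $k\geq1$, are distinguished by the absolute value $2k$ of the degree of the above map $S^1\to\R P^1$.
\end{itemize}
\end{remark}

\subsection{The gauge groupoid of a disc}
Let $\Delta\subset\R^2$ be the open unit disc and let $\lambda$ be a primitive of its area form. Let $G=\Delta\times\Delta\times S^1$ be the product of the pair groupoid and the circle. It is proper and transitive, so its orbit space is compact. The forms
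$$\alpha_\tau:=d\varphi+e^\tau(t^*\lambda-s^*\lambda)$$
are multiplicative and contact. An automorphism $\Phi$ of $G$ preserves the right-invariant vector field $\partial_\varphi$ up to sign, because it restricts to isomorphisms of the isotropy circles. If $\Phi^*\alpha_{\tau'}=f\alpha_\tau$, evaluating on $\partial_\varphi$ gives $f=\pm1$. The volume of $\alpha_\tau\wedge(d\alpha_\tau)^2$ is a finite non-zero constant times $e^{2\tau}$, so $\tau=\tau'$. Thus the structures $\ker\alpha_\tau$ are pairwise non-isomorphic.

\subsection{Failure of $C^0$ rigidity}
Let $G=S^3\times\Gamma$, where $\Gamma=\R\times(\R/\Z)\times\R^2$, so that only $b_1$ is circle-valued. This bundle of groups is source-connected and has compact base. Let $y_0,\dots,y_3$ be the Euclidean coordinates on $S^3\subset\R^4$. By Lemma \ref{lem:abelian}, $H:=\ker\sum y_i\,db_i$ is a multiplicative contact structure on $G$.

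\begin{proposition}
The structure $H$ is a limit, in the weak $C^0$ topology, of multiplicative contact structures that are not isomorphic to $H$.
\end{proposition}

\begin{proof}
For a multiplicative contact structure $H'$, let $\Sigma(H')\subset S^3$ be the set of units at which $\partial_{b_1}\in H'$. The group $\Gamma$ has a unique circle subgroup, so the homeomorphism type of $\Sigma(H')$ is an isomorphism invariant. The set $\Sigma(H)=\{y_1=0\}$ is connected. We construct $H'$ close to $H$ with $\Sigma(H')$ disconnected.

On the hemisphere $y_0>0$ we use the coordinates $x_i=y_i/y_0$, for $i=1,2,3$. There $H$ is the kernel of $\alpha:=db_0+\sum x_i\,db_i$. Fix $\delta>0$ and let $B\subset\R^3$ be the open ball of radius $\delta$ about the origin. Let $T\subset B\cap\{x_1<0\}$ be a compact solid torus of revolution about the $x_1$-axis, disjoint from the axis. Choose a rotation-invariant function $\chi$, supported in $T$, that attains $1$ as a regular value, and set $f:=x_1(1-\chi)$. Then $0$ is a regular value of $f$, its preimage is the disjoint union of $\{x_1=0\}$ and $\{\chi=1\}$, and all critical points of $f$ lie in $T$.

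Let $\sigma$ be the product of the angular form about the axis with a function that is compactly supported in $B$ away from the axis. We require that $\sigma$ vanish nowhere on $T$ and that $|\sigma|\le\delta$. Since $df$ has no angular component, $\beta_1:=df+f\sigma$ can vanish only where $df=0$ and $f\sigma=0$. There is no such point. Outside a smaller ball, $\beta_1=dx_1$, and $dx_2,dx_3$ frame the orthogonal complement of $\beta_1$. This plane bundle is trivial over $\R^3$ and $\pi_2(GL_2(\R))=0$, so the framing extends. We obtain a coframe $\beta_1,\beta_2,\beta_3$ that equals $dx_1,dx_2,dx_3$ outside a compact subset of $B$.

For $0<\epsilon<1$, choose a radial diffeomorphism $\psi$ of $\R^3$ that equals $x\mapsto\epsilon x$ near $\overline B$ and is the identity outside the ball $2B$. Define $\alpha':=db_0+\sum\psi_i\,db_i$ over the complement of $B$, and
$$\alpha':=db_0+b_0\sigma+\epsilon f\,db_1+\epsilon\sum_{i=2,3}\big(x_i\,db_i+b_i(dx_i+x_i\sigma-\beta_i)\big)$$
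over $B$. The two formulas agree near $\partial B$. Outside $B$, Lemma \ref{lem:abelian} applies because $\psi$ is a diffeomorphism. Over $B$, the pairs in that lemma are
$$(1,-\sigma),\qquad\epsilon(f,df),\qquad\epsilon(x_i,\beta_i-x_i\sigma)\quad(i=2,3).$$
Subtracting multiples of the first pair turns the others into $\epsilon(0,\beta_i)$ for $i=1,2,3$, so they form a frame. Hence $\ker\alpha'$ extends by $H$ to a multiplicative contact structure $H'$ on $G$. The set $\Sigma(H')=\{y_1=0\}\sqcup\{\chi=1\}$ is disconnected.

Finally, $\alpha'-\alpha$ has the form $\sum(v_i\,db_i+b_i\eta_i)$ with $v_i$ and $\eta_i$ supported in the closure of $2B$. If $\epsilon$ is small enough in terms of the other choices, these are all bounded by $4\delta$. Hence $H'\to H$ uniformly on compact sets as $\delta\to0$.
\end{proof}

\end{document}
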